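# A short proof that coupling from the past survives small perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérard and Piau proved that if a particle system on $\mathbb Z^d$ has positive rates and can be coupled from the past by exploring an exponentially integrable number of updates, then its small perturbations can also be coupled from the past. We give a short, self-contained proof. The expected number of sites whose initial state can actually affect the origin is submultiplicative in time. It therefore suffices to make this number less than 1 at a single time, which takes one union bound. The same proof removes the positive rates assumption and replaces the exponential moment by a moment of order $d$.

## 1. Statements

### Setting

We use the framework of [1]. Let $S$ be a finite set with $|S|\ge2$. A particle system on $S^{\mathbb Z^d}$ is given by finitely many *rules* $(f_i,A_i,r_i)_{i\in I}$, where $A_i\subset\mathbb Z^d$ is finite, $f_i:S^{A_i}\to S$ and $r_i\ge0$. For each site $x$ and rule $i$, *marks* $(x,i,s)$ occur at the times $s\in\mathbb R$ of an independent Poisson process of rate $r_i$. Such a mark replaces the state $\eta(x)$ by $f_i((\eta(x+y))_{y\in A_i})$.

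For $t\ge0$, let $F_t(\xi)$ be the state at the origin obtained from the configuration $\xi$ by applying the marks with times in $[-t,0)$. If the random function $F_t$ is constant, then $F_{t'}$ is the same constant for all $t'\ge t$. A *coupling from the past (CFTP) time* is an almost surely finite random variable $T<0$ such that $F_{-T}$ is constant.

Put $Q_\ell=[-\ell,\ell]^d\cap\mathbb Z^d$. An almost surely finite random integer $L$ *bounds the width* of $T$ if, for each $\ell$, the marks at sites of $Q_\ell$ determine whether $L\le\ell$ and, when this holds, determine the value of $F_{-T}$.

An *exploration* starts with $X_0=\emptyset$ and $\gamma_0=0$. At step $n$ it selects a finite set of sites $\theta(X_n)$, where $\theta$ is a fixed measurable map. It stops if this set is empty. Otherwise it finds the latest mark on these sites before time $\gamma_n$, adds it to $X_n$ to form $X_{n+1}$, and calls its time $\gamma_{n+1}$. Let $N$ be the total number of marks found. A CFTP time *associated with* the exploration equals $\gamma_N$. (The definition in [1] imposes two further conditions, which we do not need.)

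A *CFTP time with ambiguities* is a pair $(T,H)$. Here $T<0$ is almost surely finite, and $H$ is a random set of marks with times in $[T,0)$, finite when $T$ is finite. Two properties are required:

1. $F_{-T}(\xi)=F_{-T}(\xi')$ whenever every mark of $H$ writes the same value in the evolutions started from $\xi$ and $\xi'$.
2. For each $s<0$, the part of $H$ with times in $[s,0)$ is determined by the marks with times in $[s,0)$.

Set $\mathfrak g=\mathbb E\sum_{(x,i,s)\in H}|A_i|$. Iterating the pair at the sites read by the marks of $H$ defines a time $T^*$ (see the appendix). When $H=\emptyset$, property 1 says exactly that $T$ is a CFTP time, and we have $\mathfrak g=0$ and $T^*=T$.

Finally, write $I=I^u\sqcup I^p$. The *unperturbed* system uses the rules in $I^u$, and the *perturbed* system uses all the rules. The unperturbed system has *positive rates* if for each $v\in S$ there is $\iota_v\in I^u$ with $A_{\iota_v}=\emptyset$, $f_{\iota_v}\equiv v$ and $r_{\iota_v}>0$. In that case put

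$$
\epsilon=\max_{v\in S}\ \frac1{r_{\iota_v}}\sum_{j\in I^p:\ v\in \operatorname{range} f_j}r_j,
\qquad
\kappa=\frac{\sum_{j\in I^p}r_j|A_j|}{\sum_{i\in I}r_i}.
$$

### The known theorem

**Theorem A (Bérard–Piau).** *Suppose the unperturbed system has positive rates and a CFTP time associated with an exploration such that $\mathbb Ee^{\mu N}<\infty$ for some $\mu>0$. Then, for every perturbation with $\epsilon$ and $\kappa$ small enough, the perturbed system has a CFTP time with ambiguities $(T,H)$ with $\mathfrak g<1$, and the corresponding $T^*$ is a CFTP time. Moreover, $|T^*|$ and a bound on its width each have a finite exponential moment.*

This is the main theorem of [1] (Theorem 2 there), together with the moment bounds supplied by Theorems 3–5 there. The smallness thresholds do not depend on the number or the range of the added rules.

The only proof I know is the one in [1], which extends the earlier manuscript [2]. It has two levels of branching. First, the exploration is split into a tree at each perturbative mark, and this tree is controlled by comparing transition kernels. Second, the resulting ambiguities are resolved by another recursive construction, which is controlled by Campbell's theorem.

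### What is new

We use neither construction, and we obtain $H=\emptyset$ directly. Measure the perturbation by

$$
\delta=\sum_{j\in I^p}r_j\,(1+|A_j|).
$$

**Theorem B.** *Suppose the unperturbed system has a CFTP time $T^u$ with*

$$
\liminf_{t\to\infty}\ t^d\,\mathbb P(T^u<-t)=0. \tag{1}
$$

*Then there are $\delta_0,t_0>0$, depending only on the unperturbed system, such that every perturbed system with $\delta\le\delta_0$ has a CFTP time $T$ with*

$$
\mathbb P(T<-kt_0)\le2^{-k}\qquad(k=0,1,2,\dots).
$$

*The width of $T$ is bounded by a random variable with an exponential tail.*

Theorem B assumes neither positive rates nor an exploration. We prove it in Section 2. In Section 3 we deduce Theorem A, even with $\mathbb Ee^{\mu N}<\infty$ weakened to $\mathbb EN^d<\infty$. Only elementary properties of Poisson processes are used.

### Credit for the ingredients

Counting chains of marks is the classical way to justify the graphical construction; see [8, Chapter 4]. The set of pivotal sites used below is the "update support" of Lubetzky and Sly [6]. Submultiplicativity of the expected population size is standard for contact processes and other additive systems; see [4].

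For attractive spin systems, the fact that convergence faster than $t^{-d}$ forces exponential convergence is due to Holley [5]. Maes and Shlosman [7] gave constructive criteria for exponential ergodicity. Bérard [3] used a finite-size criterion to prove stability under perturbation for one-dimensional probabilistic cellular automata, where information travels at bounded speed.

Here the added rules may have arbitrarily long range. Counting pivotal sites, rather than all sites in a box that contains them, is what makes our threshold independent of that range.

## 2. Proof of Theorem B

All objects refer to the perturbed system unless they carry a superscript $u$. We realize the unperturbed system on the same probability space by deleting the perturbative marks.

### Step 1. Chains

Fix $t\ge0$. A *chain* of length $k\ge0$ is a sequence of sites $0=x_0,x_1,\dots,x_k$, together with marks $(x_{j-1},i_j,s_j)$ for $1\le j\le k$, such that

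$$
x_j-x_{j-1}\in A_{i_j},\qquad 0>s_1>\dots>s_k\ge-t.
$$

Let $C_t$ be the set of endpoints $x_k$ of chains. It increases with $t$.

Give each rule $i$ a weight $w_i\ge1$, and give each chain the product of the weights of its marks. The expected number of chains with prescribed sites and rules is $r_{i_1}\cdots r_{i_k}\,t^k/k!$. Summing over sites, rules and lengths gives

$$
\mathbb E[\text{total weight of all chains}]=\exp\Big(t\sum_{i\in I}w_ir_i|A_i|\Big). \tag{2}
$$

In particular, outside a null set that we discard, there are finitely many chains for every $t$.

To compute $F_t(\xi)$, look for the last mark at the origin in $[-t,0)$. If there is none, return $\xi(0)$. Otherwise apply its rule to the states it reads, and compute those states in the same way from earlier marks. This recursion follows chains. It therefore terminates, and it inspects $\xi$ and the marks only at sites of $C_t$. Listing all chains by successive extension also inspects marks only at sites of $C_t$. This gives:

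> **Locality.** $F_t(\xi)$ depends on $\xi$ only through $\xi|_{C_t}$. For any set $Q$ of sites, the marks in $Q\times[-t,0)$ determine whether $C_t\subset Q$ and, when this holds, determine $F_t$.

On a bounded time interval only finitely many marks matter, so $t\mapsto(C_t,F_t)$ is a right-continuous step function. Define

$$
\tau=\inf\{t\ge0: F_t\text{ is constant}\},\qquad T=-\tau .
$$

The infimum is attained when it is finite, and it is positive because $F_0(\xi)=\xi(0)$. So $T$ is a CFTP time as soon as $\tau<\infty$ almost surely.

### Step 2. Submultiplicativity

Let $F$ be a function of finitely many coordinates. Call a site $x$ *pivotal* for $F$ if $F(\xi)\ne F(\xi')$ for some $\xi,\xi'$ that differ only at $x$. Let $D(F)$ be the set of pivotal sites. Changing coordinates one at a time shows that $F(\xi)$ depends only on $\xi|_{D(F)}$. In particular, $F$ is constant if and only if $D(F)=\emptyset$. Put

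$$
D_t=D(F_t)\subset C_t,\qquad m(t)=\mathbb E|D_t|.
$$

Fix $s,t\ge0$. Let $G_x(\xi)$ be the state at $x$ obtained from $\xi$ by applying the marks with times in $[-t-s,-t)$. Then

$$
F_{t+s}(\xi)=F_t\big((G_x(\xi))_{x\in\mathbb Z^d}\big).
$$

A change in $\xi$ that alters the left side must alter $G_x(\xi)$ for some $x\in D_t$. Hence

$$
|D_{t+s}|\le\sum_{x\in\mathbb Z^d}\mathbf 1\{x\in D_t\}\,|D(G_x)|.
$$

The function $G_x$ is independent of $D_t$, because they use disjoint time intervals. Also $\mathbb E|D(G_x)|=m(s)$, by translation invariance. Therefore $m(t+s)\le m(t)m(s)$, and so

$$
\mathbb P(\tau>kt)=\mathbb P(D_{kt}\ne\emptyset)\le m(kt)\le m(t)^k. \tag{3}
$$

### Step 3. An estimate at one time

Choose $R\ge1$ with $A_i\subset Q_R$ for all $i\in I^u$. Put

$$
a=\sum_{i\in I^u}r_i|A_i|,\qquad c=ea+1 .
$$

Fix $t\ge1$ and suppose that $\delta\le\frac12e^{-ct}$. Let $Q=Q_{Rct}$ and $W=|C_t\setminus Q|$.

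A chain that ends outside $Q$ contains either a perturbative mark or more than $ct$ unperturbed marks. Give weight $e$ to the unperturbed rules and weight $e^{ct}$ to the perturbative rules. Every such chain then has weight at least $e^{ct}$, so (2) gives

$$
\mathbb EW\le e^{-ct}\exp\big(t(ea+e^{ct}\delta)\big)\le e^{-t/2}.
$$

The probability that $Q\times[-t,0)$ contains a perturbative mark is at most

$$
|Q|\,t\delta\le|Q|\,\tfrac t2e^{-t}\le|Q|e^{-t/2}.
$$

If there is no such mark and $W=0$, then $F_t=F_t^u$ by locality. If in addition $T^u\ge-t$, this function is constant. Thus

$$
\mathbb P(D_t\ne\emptyset)\le\mathbb P(T^u<-t)+(1+|Q|)e^{-t/2}.
$$

Since $D_t\subset C_t$, we have $|D_t|\le W+|Q|\,\mathbf 1\{D_t\ne\emptyset\}$. Taking expectations,

$$
m(t)\le|Q|\,\mathbb P(T^u<-t)+3|Q|^2e^{-t/2}. \tag{4}
$$

The right side of (4) does not involve the perturbation, and $|Q|\le(2Rct+1)^d$. By (1), it is at most $\frac12$ for some $t=t_0\ge1$. Set

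$$
\delta_0=\tfrac12e^{-ct_0}.
$$

Whenever $\delta\le\delta_0$ we get $m(t_0)\le\frac12$, and (3) gives $\mathbb P(\tau>kt_0)\le2^{-k}$. So $T$ is a CFTP time with the stated tail.

### Step 4. The width

Let $L=\max_{x\in C_\tau}\|x\|_\infty$, with $L=\infty$ if $\tau=\infty$. By right-continuity, $L\le\ell$ if and only if there is a rational $t$ such that $C_t\subset Q_\ell$ and $F_t$ is constant. For such a $t$ we have $F_t=F_\tau$. By locality, $L$ bounds the width of $T$.

Choose $R'\ge1$ with $A_i\subset Q_{R'}$ for all $i\in I$. A chain ending outside $Q_{R'ct}$ has more than $ct$ marks. Apply (2) with all weights equal to $e$, and note that $e\delta\le e\delta_0\le\frac12$. For every $t>0$ this gives

$$
\mathbb P(L>R'ct)\le\mathbb P(\tau>t)+e^{-ct}e^{te(a+\delta)}\le\mathbb P(\tau>t)+e^{-t/2}.
$$

Hence $L$ has an exponential tail. ∎

## 3. Proof of Theorem A

We check that Theorem B applies. Let $\rho=\sum_{i\in I^u}r_i$.

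**The tail of $T^u$.** Given $X_n$, if the exploration does not stop, the gap $\gamma_n-\gamma_{n+1}$ is exponential with rate $\rho|\theta(X_n)|\ge\rho$. This is the strong Markov property of the marks, read backwards in time. Setting $\gamma_n=\gamma_N$ for $n>N$, we obtain $\mathbb Ee^{-\rho\gamma_n/2}\le2^n$. With $n=\lfloor\rho t/2\rfloor$, Markov's inequality gives

$$
\mathbb P(T^u<-t)\le\mathbb P(N>n)+\mathbb P(\gamma_n<-t)\le\mathbb P(N>\rho t/2)+(2/e)^{\rho t/2}.
$$

This is $o(t^{-d})$ as soon as $\mathbb EN^d<\infty$. So (1) holds.

**The size of the perturbation.** Every $f_j$ takes at least one value, so

$$
\sum_{j\in I^p}r_j\le\epsilon\sum_{v\in S}r_{\iota_v}\le\epsilon\rho,
\qquad
\sum_{j\in I^p}r_j|A_j|=\kappa\sum_{i\in I}r_i\le\kappa(1+\epsilon)\rho .
$$

Thus $\delta\le\rho(\epsilon+\kappa+\epsilon\kappa)$, which is at most $\delta_0$ for small $\epsilon$ and $\kappa$.

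Theorem B now provides a CFTP time $T$ such that $|T|$ and a bound on its width have exponential tails. The pair $(T,\emptyset)$ is a CFTP time with ambiguities, with $\mathfrak g=0$ and $T^*=T$. ∎

## 4. Remarks

**The time $T$ is computed by an explicit algorithm.** Store the function $F(\xi)=\xi(0)$ as a finite table. Going backwards in time, find the next mark on a site of $D(F)$ and precompose $F$ with its update. Repeat until $F$ is constant. Marks on non-pivotal sites do not change $F$, so this exploration stops exactly at time $T$ and returns the value of $F_\tau$. It does not need to know the unperturbed exploration.

**Comparison with the construction in [1].** Our $T$ is the latest possible CFTP time for the given marks, so it is never further in the past than the time built in [1]. Theorem 5 of [1] is phrased for the particular pair $(T,H)$ constructed there. We do not analyse that pair, but prove the resulting time and width bounds for ours. Theorem A specifies no numerical threshold. Our $\delta_0$ is explicit but not optimized, and the method of [1] may give a larger one in examples.

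## Appendix. The criterion $\mathfrak g<1$

The proof in [1] rests on Theorem 1 there, which says that $T^*$ is a CFTP time whenever $\mathfrak g<1$. Nothing above uses this result. For completeness, here is a condensed form of the first-moment argument of [1]. As is implicit there, $T$ is taken to depend only on the marks at negative times.

The *children* of the space-time point $(0,0)$ are the points $(x+y,s)$ with $(x,i,s)\in H$ and $y\in A_i$. The children of any other point $(z,u)$ are defined by translation. Let $T_{z,u}<u$ be the corresponding translate of $T$. Let $\mathcal A$ consist of $(0,0)$ and all its descendants. By definition, $T^*=\min_{(z,u)\in\mathcal A}T_{z,u}$ if $\mathcal A$ is finite, and $T^*=-\infty$ otherwise.

Call a point *bad* if its translate of $T^*$ is $-\infty$, and let $p$ be the probability that $(0,0)$ is bad. If $(0,0)$ is bad and $T$ is finite, then one of its finitely many children is bad. Whether a mark at time $s$ belongs to $H$ depends only on the marks in $[s,0)$. Whether a point at time $s$ is bad depends only on the marks before $s$.

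The Mecke formula for a Poisson process $\mathcal P$ of intensity $J$ states that, for measurable $\Psi\ge0$,

$$
\mathbb E\sum_{\alpha\in\mathcal P}\Psi(\alpha,\mathcal P)=\int\mathbb E\,\Psi(\alpha,\mathcal P\cup\{\alpha\})\,J(d\alpha).
$$

Combined with the independence of disjoint time intervals, it gives

$$
p\le\mathbb E\sum_{(x,i,s)\in H}\ \sum_{y\in A_i}\mathbf 1\{(x+y,s)\text{ is bad}\}=\mathfrak g\,p .
$$

Hence $p=0$.

Now start two copies of the system just before time $T^*$, and go through the finite set $\mathcal A$ in order of increasing time. If the copies agree just before every child of a point, then the marks in that point's translate of $H$ write the same values in both. By property 1, the copies agree just before the point itself. By induction they agree at the origin at time $0-$, so $T^*$ is a CFTP time. ∎
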